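\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{IntroDef}[IntroThm]{Definition}
\theoremstyle{remark}
\newtheorem{IntroRemark}[IntroThm]{Remark}
\newtheorem{IntroEx}[IntroThm]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\sF}{\mathcal F}
\newcommand{\sR}{\mathcal R}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}
\newcommand{\sX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\vac}{\mathbf 1}
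\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Localization on real instanton moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
Localization on the real points of the moduli spaces of framed sheaves on the plane gives a real form of Nekrasov's partition function. In rank two, with $0$, $2$ or $4$ flavors, we prove that it equals the ordinary partition function at $\eps_2=-2\eps_1$. Krefl and Walcher discovered this identity by computation in 2010. For the theory without flavors we also prove its lift to $K$-theory, and an extension to every even rank: the real partition function of rank $2n$ is the norm of a Whittaker vector for the principal $\sW$-algebra of $\mathfrak{sp}_{2n}$ at central charge $-2n$.
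\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Nekrasov's partition function \cite{Nek} is obtained by applying the fixed point formula of \cite{AB, BV} to the moduli spaces $M(r,k)$ of framed torsion-free sheaves on $\mathbb P^2$ of rank $r$ and second Chern class $k$. It is a sum over $r$-tuples of Young diagrams, and depends on the weights $\eps_1,\eps_2$ of a torus acting on the plane. It determines the Seiberg--Witten prepotential \cite{NY1, NO}, and it computes conformal blocks and norms of Whittaker vectors for $\sW$-algebras of type $A$; see \cite{AGT, Gaiotto, AFLT, SV, MO}, and \cite{BFN} for the other simply laced types.

The varieties $M(r,k)$ are defined over $\R$, so one can ask for the same construction on their real points. The real diagonal torus is of no use here, since its classifying space has trivial rational cohomology. One can use instead the rotations of $\R^2$, together with a maximal torus of $\SO(r)$ acting on the framing. This imposes $\eps_1=-\eps_2=\eps$, and the real fixed points are the tuples of diagrams that occur in transposed pairs.

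Krefl and Walcher \cite[\S5]{KW} considered this construction in rank two, in their study of orientifolds. They summed the square roots of Nekrasov's terms over the real fixed points, with suitable signs. For $N_f=0,2,4$ flavors, their computations led them to the identity
\[
Z^{\R}(\eps)=Z(\eps,-2\eps);
\]
see also \cite{KW2}. This is not a termwise equality. The left side is a sum over single diagrams and the right side is a sum over pairs, taken at different values of the equivariant parameters. To our knowledge, the identity has remained unproved for each of these values of $N_f$.

We fix the signs geometrically. The manifold $M(r,k)(\R)$ is symplectic, hence oriented, and it carries a tautological real vector bundle $\sV$ of rank $k$.

\begin{IntroDef}
Let $\R^2_1,\ldots,\R^2_F$ be oriented planes, rotated with weights $\mu_1,\ldots,\mu_F$. The {\em real partition function} of rank $r$ with $N_f=2F$ flavors is
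\[
Z^\R:=\sum_{k\ge0}q^{k/2}\int_{M(r,k)(\R)}\prod_{f=1}^Fe(\sV\otimes\R^2_f).
\]
As in the complex case, the equivariant integral is defined by the fixed point formula.
\end{IntroDef}

In rank two we write $\pm a$ for the weights of the framing. We let $Z$ be Nekrasov's function with one fundamental and one anti-fundamental flavor of mass $\mu_f$ for each $f$. The precise formulas are in Definition~\ref{def:Z}.

\begin{IntroThm}[The Krefl--Walcher identity: Theorem~\ref{thm:KW}]\label{IntroKW}
For $r=2$ and $N_f=0,2,4$, and for arbitrary masses,
\[
Z^\R(\eps,a,\mu;q)=Z(\eps,-2\eps,a,\mu;q).
\]
\end{IntroThm}

\begin{IntroEx}
The left side is written out as a sum over partitions in Corollary~\ref{cor:Explicit}. For $N_f=0$ and $\eps=1$, it begins
\[
1+\frac q{4a^2-1}+\frac{q^2}{16a^2}\Big(\frac1{(2a+3)(2a-1)}+\frac1{(2a-3)(2a+1)}\Big)+\cdots.
\]
On the right side, the coefficients of $q$ and $q^2$ are sums of two and five terms.
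\end{IntroEx}

Replacing the integral of $1$ with the equivariant $\hat A$-genus gives $K$-theoretic partition functions $Z_K$ and $Z_K^\R$. The identity persists.

\begin{IntroThm}[The identity in $K$-theory: Theorem~\ref{thm:K}]\label{IntroK}
For $r=2$ and $N_f=0$,
\[
Z^\R_K(\eps,a;q)=Z_K(\eps,-2\eps,a;q).
\]
\end{IntroThm}

The parameters $(\eps,-2\eps)$ correspond to the Virasoro algebra with central charge $-2$. If we regard this as the $\sW$-algebra of $\mathfrak{sp}_2$, the result extends to higher rank.

\begin{IntroThm}[Whittaker vectors in type $C$: Theorem~\ref{thm:Whittaker}]\label{IntroW}
Let $r=2n$, $N_f=0$ and $\eps=1$. Let $\sW$ be the principal $\sW$-algebra of $\mathfrak{sp}_{2n}$ at level $-n-\half$, which has central charge $-2n$. To general framing weights $a_1,\ldots,a_n$ there is attached an irreducible Verma module for $\sW$, and its Whittaker vector $\sum_k\Omega_k$ satisfies
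\[
Z^\R=\sum_{k\ge0}q^k(\Omega_k,\Omega_k).
\]
\end{IntroThm}

\begin{IntroRemark}
Our formulas for the individual fixed point contributions hold in every rank, in cohomology and in $K$-theory. We do not prove a version of Theorem~\ref{IntroK} with flavors, or of Theorem~\ref{IntroW} in odd rank.
\end{IntroRemark}

All three theorems rest on one computation: with the sign given by the orientation, the contribution of a real fixed point is a principal minor of a weighted Cauchy matrix. For the complex theory at $\eps_1+\eps_2=0$, fermionic formulas go back to Nekrasov and Okounkov \cite{NO}, and expansions in Cauchy minors to Gavrylenko and Lisovyy \cite{GL}. Bershtein and Shchechkin \cite{BS} observed that the blow-up equations of Nakajima and Yoshioka \cite{NY1, NY2} factor a Painlev\'e tau function into two series of blocks of central charge $-2$. We prove Theorem~\ref{IntroK} by matching this factorization with $\det(1-K^2)=\det(1+K)\det(1-K)$. For the other two theorems we use twisted symplectic fermions \cite{Kausch} and a stabilizer argument in the manner of Kac and Schwarz \cite{KS}. We also rely on the description of $\sW$ by Creutzig, Kanade and Linshaw \cite{CL, KL}, and on the combinatorial formula for Virasoro blocks of Alba, Fateev, Litvinov and Tarnopolskiy \cite{AFLT}.

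In \S\ref{sec:Fixed} we find the real fixed points and their oriented tangent spaces, and in \S\ref{sec:Cauchy} we convert the answer into determinants. The $K$-theoretic identity is proved in \S\ref{sec:Blowup}. In \S\ref{sec:Fermions} we write $Z^\R$ as a pairing of two Gaussian vectors. We identify these vectors in \S\ref{sec:Whittaker} for rank $2n$, and in \S\ref{sec:Flavors} for rank two with flavors.

\section{Fixed points and orientations}\label{sec:Fixed}

We write virtual characters of a torus as $E=\sum_wn_we^w$, with dual $E^*=\sum_wn_we^{-w}$. We set
\[
\psi^2E:=\sum_wn_we^{2w},\qquad S^2E:=\half(E^2+\psi^2E),\qquad\Lambda^2E:=\half(E^2-\psi^2E).
\]
The symbol $[x]$ stands for $x$ in cohomology and for $e^{x/2}-e^{-x/2}$ in $K$-theory. If $n_0=0$, we put $[E]:=\prod_w[w]^{n_w}$.

The variety $M(r,k)$ is the quotient by the free action of $\GL_k$ of the stable solutions of $B_1B_2-B_2B_1+\imath\jmath=0$, where
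\begin{equation}\label{eqn:ADHM}
((B_1,B_2),\imath,\jmath)\in(\End(V)\otimes\C^2)\oplus\Hom(W,V)\oplus\Hom(V,W)
\end{equation}
and $V=\C^k$, $W=\C^r$ \cite{Nakajima}. This is a symplectic reduction for the form $\operatorname{tr}(dB_1\wedge dB_2+d\imath\wedge d\jmath)$.

Let $n=\lfloor r/2\rfloor$. The index $\alpha$ runs over $\pm1,\ldots,\pm n$, and also takes the value $0$ if $r$ is odd. We always suppose that the framing weights satisfy $a_{-\alpha}=-a_\alpha$, so that the character $W=\sum_\alpha e^{a_\alpha}$ is self-dual. For $r=2$, this is the usual condition for the group $\operatorname{SU}(2)$. Put $t_i=e^{\eps_i}$.

We recall from \cite[\S2]{NY1} that the fixed points of the diagonal torus of $\GL_2\times\GL_r$ are indexed by the tuples $Y=(Y_\alpha)$ of Young diagrams of total size $|Y|=k$. At such a point, the tautological bundle and the tangent bundle have characters
\begin{equation}\label{eqn:Characters}
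\begin{split}
V&=\sum_\alpha e^{a_\alpha}\sum_{(i,j)\in Y_\alpha}t_1^{1-i}t_2^{1-j},\\
T_Y&=W^*V+t_1t_2WV^*-(1-t_1)(1-t_2)VV^*.
\end{split}
\end{equation}
Here $(i,j)\in\lambda$ means $1\le j\le\lambda_i$. Writing $\lambda'$ for the transpose of $\lambda$, we also have \cite[Theorem 2.11]{NY1}
\begin{equation}\label{eqn:ArmLeg}
T_Y=\sum_{\alpha,\beta}e^{a_\beta-a_\alpha}\Big(\sum_{(i,j)\in Y_\alpha}t_1^{i-Y'_{\beta,j}}t_2^{Y_{\alpha,i}-j+1}+\sum_{(i,j)\in Y_\beta}t_1^{Y'_{\alpha,j}-i+1}t_2^{j-Y_{\beta,i}}\Big).
\end{equation}
In particular, no tangent weight vanishes identically when $\eps_2$ is a negative multiple of $\eps_1$.

By Hilbert's Theorem 90, $M(r,k)(\R)$ is the quotient of the real stable solutions by $\GL_k(\R)$. It is thus a symplectic manifold of dimension $2rk$. The compact torus
\[
\T:=\SO(2)\times\SO(2)^n\subset\SL_2(\R)\times\GL_r(\R)
\]
acts on it, preserving the symplectic form. Let $t=e^\eps$ be the character of $\R^2$ with its standard complex structure. After passing to eigenbases of $\C^2$ and $\C^r$, the formulas above apply to $\T$, with $t_1=t$ and $t_2=t^{-1}$.

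\begin{lemma}
The fixed points of $\T$ on $M(r,k)(\R)$ are the tuples $Y$ with $Y_{-\alpha}=Y'_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
The variety $M(r,k)$ is projective over the affine quotient, which a general dilating cocharacter of the full torus contracts to a point. Each component of $M(r,k)(\C)^\T$ therefore contains one of the points $Y$. By \eqref{eqn:ArmLeg}, $T_Y$ has no $\T$-invariants, so the component is that point. Complex conjugation exchanges the two eigenlines in $\C^2$, and the eigenlines of weights $a_\alpha$ and $a_{-\alpha}$ in $\C^r$. It thus sends $(Y_\alpha)$ to $(Y'_{-\alpha})$.
\end{proof}

We call these tuples {\em real}. To find the signs of their contributions, let $E$ be any real symplectic representation of $\T$. An invariant compatible complex structure $I$ makes $E$ into a complex representation. The space of such $I$ is connected, so the resulting character $E^+$ is independent of the choice. It is additive in orthogonal sums, and $E^++(E^+)^*=E_\C$. In cohomology, $[E^+]$ is the Euler class of $E$ for the symplectic orientation.

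\begin{lemma}\label{lem:Reduction}
If $L\subset E$ is an invariant isotropic subspace, then $E^+=L_\C+(L^\perp/L)^+$.
\end{lemma}

\begin{proof}
The subspace $L\oplus IL$ is a complex subrepresentation isomorphic to $L_\C$. Its symplectic complement is $I$-stable and maps isomorphically onto $L^\perp/L$.
\end{proof}

We set $\delta:=t^{1/2}-t^{-1/2}$.

\begin{proposition}\label{prop:Sign}
Let $Y$ be real and let $T_Y^+:=(T_YM(r,k)(\R))^+$. Then
\[
T_Y^+=WV+tS^2V+t^{-1}\Lambda^2V-V^2=WV+S^2(\delta V).
\]
\end{proposition}

\begin{proof}
Represent $Y$ by a real solution. As $\GL_k(\R)$ acts freely, there is a unique action of $\T$ on $V_\R=\R^k$ that makes this solution invariant. Its complexified character is $V=V^*$. Let $E$ be the real form of \eqref{eqn:ADHM}. The tangent space $L\cong\End(V_\R)$ to the orbit is isotropic, and the tangent space to the quotient is $L^\perp/L$. Hence $T_Y^+=E^+-V^2$.

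The sum of the last two summands of $E$ contains $\Hom(W_\R,V_\R)$ as an invariant Lagrangian, so it contributes $WV$. On $\End(V_\R)\otimes\R^2$, the symplectic form is the tensor product of the trace form and the area form. Choose an invariant Euclidean metric on $V_\R$. The trace form is positive definite on the symmetric endomorphisms, and negative definite on their orthogonal complement, the skew-symmetric ones. These two subspaces thus contribute $tS^2V$ and $t^{-1}\Lambda^2V$.

The second equality follows from $\delta^2=t-2+t^{-1}$ and $\psi^2\delta=t-t^{-1}$.
\end{proof}

\begin{definition}\label{def:Z}
With $[x]=x$, the partition functions with $2F$ flavors are
\begin{align*}
Z(\eps_1,\eps_2,a,\mu;q)&:=\sum_Yq^{|Y|}\,\frac{\prod_{f=1}^F[e^{\mu_f}(V+V^*)]}{[T_Y]},\\
Z^\R(\eps,a,\mu;q)&:=\sum_{Y\text{ real}}q^{|Y|/2}\,\frac{\prod_{f=1}^F[e^{\mu_f}V]}{[T^+_Y]}.
\end{align*}
The same formulas with $[x]=e^{x/2}-e^{-x/2}$ and $F=0$ define $Z_K$ and $Z_K^\R$.
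\end{definition}

For real $Y$ we have $[T_Y]=(-1)^{r|Y|}[T_Y^+]^2$. For even $r$, each term of $Z^\R$ is therefore a square root of the corresponding term of $Z(\eps,-\eps)$, as in \cite[(5.2)]{KW}.

\begin{corollary}\label{cor:Explicit}
Let $r=2$. For a box $(i,j)$ of a partition $\lambda$, let $h_{ij}$ be the hook length, and put $d_{ij}=\lambda_i+\lambda_j-i-j+1$ and $d'_{ij}=\lambda'_i+\lambda'_j-i-j+1$. Then
\[
Z^\R=\sum_\lambda q^{|\lambda|}\prod_{(i,j)\in\lambda}\frac{\prod_f\big(\mu_f^2-(a+(j-i)\eps)^2\big)}{h_{ij}^2\eps^2\,(2a+d_{ij}\eps)(2a-d'_{ij}\eps)}.
\]
\end{corollary}

\begin{proof}
Take $Y=(\lambda,\lambda')$. By \eqref{eqn:ArmLeg}, the product of the denominators is a square root of $[T_Y]$, so it suffices to show that $[T_Y^+]>0$ for $\eps=1$ and $a\gg0$. Write $V=e^av+e^{-a}v^*$. The part of $T_Y^+$ independent of $a$ is $v+v^*+\delta^2vv^*=\sum(t^{h_{ij}}+t^{-h_{ij}})$, which contributes the sign $(-1)^{|\lambda|}$. The coefficient of $e^{-2a}$ is $v^*+S^2(\delta v^*)$. It has rank $|\lambda|$, so contributes the same sign. The part involving $e^{2a}$ contributes a positive factor.
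\end{proof}

\section{Frobenius coordinates and Cauchy determinants}\label{sec:Cauchy}

In this section $t_1=t_2^{-1}=t$, and $[x]$ may have either meaning. Let $\sX$ be the set of linear forms
\[
u=a_\alpha+(\ell+\half)\eps,\qquad\ell=0,1,2,\ldots.
\]
Let $R(x):=\prod_\beta[x-a_\beta]$. For $u$ as above, we put $s(u):=\ell+\half$ and
\begin{equation}\label{eqn:Weight}
\begin{split}
A_u&:=e^{a_\alpha}\sum_{j=0}^\ell t^j+e^{-a_\alpha}\sum_{j=1}^\ell t^{-j},\\
w(u)&:=\frac1{[WA_u-1]}=\frac{(-1)^{r\ell}}{\prod_{\beta\ne\alpha}[a_\alpha-a_\beta]\,\prod_{j=1}^\ell R(a_\alpha+j\eps)^2}.
\end{split}
\end{equation}
For a finite subset $U\subset\sX$, let $U_\alpha$ be the set of its elements with index $\alpha$, and set
\[
s(U):=\sum_{u\in U}s(u),\quad A_U:=\sum_{u\in U}A_u,\quad P_U:=\sum_{u\in U}e^u,\quad w_U:=\prod_{u\in U}w(u).
\]
We call $U$ {\em neutral} if $|U_\alpha|=|U_{-\alpha}|$ for all $\alpha$.

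Given $Y$, take each diagonal box of each $Y_\alpha$. If its arm length is $\ell$ and its leg length is $\ell'$, put $a_\alpha+(\ell+\half)\eps$ in a set $U$ and $a_{-\alpha}+(\ell'+\half)\eps$ in a set $U'$. A diagram is determined by these Frobenius coordinates, so we obtain a bijection
\begin{equation}\label{eqn:Frobenius}
\{Y\}\longleftrightarrow\{(U,U')\mid |U_\alpha|=|U'_{-\alpha}|\text{ for all }\alpha\}.
\end{equation}
The real tuples correspond to the pairs $(U,U)$ with $U$ neutral. Summing over the diagonal hooks gives
\begin{equation}\label{eqn:Hooks}
|Y|=s(U)+s(U'),\qquad\delta V=P_U-P_{U'}^*,\qquad V+V^*=A_U+A_{U'}.
\end{equation}

Fix a total order on $\sX$. For $|U|=|U'|$, Cauchy's formula reads
\[
C(U,U'):=\det\Big(\frac1{[u+v]}\Big)_{u\in U,\,v\in U'}=\frac{\prod_{u_1<u_2\in U}[u_1-u_2]\prod_{v_1<v_2\in U'}[v_1-v_2]}{\prod_{u\in U,\,v\in U'}[u+v]}.
\]
For any finite $U$, neutral or not, we define
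\[
G_U:=P_U-P_U^*,\qquad\Theta_U:=WA_U+S^2G_U.
\]

\begin{proposition}\label{prop:Cauchy}
1. For every finite $U\subset\sX$, we have $1/[\Theta_U]=w_UC(U,U)$.\\[2pt]
2. If $Y$ is real and corresponds to $(U,U)$, then $T_Y^+=\Theta_U$.\\[2pt]
3. If $Y$ corresponds to $(U,U')$, then $1/[T_Y]=(-1)^{|U|}w_Uw_{U'}C(U,U')^2$.
\end{proposition}

\begin{proof}
Write $P=P_U$ and $d=|U|$. Then
\[
\Theta_U=(WA_U-d)+S^2P+\Lambda^2P^*-(PP^*-d).
\]
The brackets of the four terms are $w_U^{-1}$, $\prod_{u\le v}[u+v]$, $\prod_{u<v}(-[u+v])$ and $\prod_{u<v}(-[u-v]^2)$. The signs cancel, which proves (1). Part (2) follows from Proposition~\ref{prop:Sign} and \eqref{eqn:Hooks}.

For (3), put $H=P_{U'}$. Since $\delta^*=-\delta$, formulas \eqref{eqn:Characters} and \eqref{eqn:Hooks} give
\begin{align*}
T_Y&=W(V+V^*)-(\delta V)(\delta V)^*\\
&=(WA_U-d)+(WA_{U'}-d)+PH+P^*H^*-(PP^*-d)-(HH^*-d).
\end{align*}
The signs from the last two terms cancel each other, and $[P^*H^*]=(-1)^{d^2}[PH]$.
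\end{proof}

\section{A blow-up equation for the real partition function}\label{sec:Blowup}

We now take $r=2$, $F=0$ and $[x]=e^{x/2}-e^{-x/2}$. For $b\in\Z$, put
\[
l_b:=\prod_{|j|<2|b|}[2a+j\eps]^{2|b|-|j|}.
\]
We will show that both sides of Theorem~\ref{IntroK} solve the equation
\begin{equation}\label{eqn:Blowup}
Z_K(\eps,-\eps,a;q)=\sum_{b\in\Z}\frac{(-1)^bq^{b^2}}{l_b}\,\Phi(a+b\eps;q)\,\Phi(a-b\eps;q).
\end{equation}

\begin{lemma}\label{lem:NY}
The only power series $\Phi=1+O(q)$ satisfying \eqref{eqn:Blowup} is $Z_K(\eps,-2\eps,a;q)$.
\end{lemma}

\begin{proof}
Write $\Phi=\sum_k\Phi_kq^k$. For $k>0$, the coefficient of $q^k$ on the right is $2\Phi_k(a)$ plus an expression in $\Phi_0,\ldots,\Phi_{k-1}$. This proves uniqueness.

Our $Z_K$ is the function $Z^{\rm inst}$ of \cite{NY2} with $\boldsymbol\beta=1$, because the weights of $T_Y$ add up to $r|Y|(\eps_1+\eps_2)$. The blow-up equation \cite[(2.2), (2.3) and Theorem 2.4]{NY2}, for rank two, first Chern class zero and $d=1$, states that
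\[
Z_K(\eps_1,\eps_2,a)=\sum_{b\in\Z}\frac{q^{b^2}}{D_b(a)}\,Z_K(\eps_1,\eps_2-\eps_1,a+b\eps_1)\,Z_K(\eps_1-\eps_2,\eps_2,a+b\eps_2).
\]
Here $D_{-b}(a)=D_b(-a)$, and for $b\ge0$,
\[
D_b(a)=e^{-2ba}\prod_{\substack{i,j\ge0\\i+j\le2b-1}}(1-e^{2a+i\eps_1+j\eps_2})\prod_{\substack{i,j\ge1\\i+j\le2b}}(1-e^{-2a-i\eps_1-j\eps_2}).
\]
Set $\eps_1=-\eps_2=\eps$. The two products have $b(2b+1)$ and $b(2b-1)$ factors, and altogether $2b-|h|$ of these have $i-j=h$. Thus $D_b=(-1)^bl_b$, and the same follows for $b<0$.

Finally, $Z_K$ is unchanged by exchanging $\eps_1$ and $\eps_2$, by $a\mapsto-a$, and by negating all three weights. Hence $Z_K(2\eps,-\eps,a)=Z_K(\eps,-2\eps,a)$, and the blow-up equation becomes \eqref{eqn:Blowup}.
\end{proof}

Call $b(U):=|U_1|-|U_{-1}|$ the {\em charge} of $U$, and set
\[
\tau_b:=\sum_{b(U)=b}q^{s(U)}w_UC(U,U).
\]
By Proposition~\ref{prop:Cauchy}, $\tau_0=Z_K^\R$. The other charges give its translates.

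\begin{lemma}\label{lem:Shift}
We have $\tau_b=c_b\,q^{b^2/2}Z^\R_K(\eps,a+b\eps;q)$, where $c_b$ is independent of $q$ and $c_bc_{-b}=1/l_b$.
\end{lemma}

\begin{proof}
Given $U$ of charge $b$, start with the set of negative half-integers, add the $s(u)$ for $u\in U_1$, and remove the $-s(u)$ for $u\in U_{-1}$. The result is $\{b+\lambda_i-i+\half\}_{i\ge1}$ for a unique partition $\lambda$. This is the usual bijection between Maya diagrams of charge $b$ and partitions, and $s(U)=b^2/2+|\lambda|$.

Let $W_b$ and $V_b$ be the characters $W$ and $V$ of the real tuple $(\lambda,\lambda')$, with $a$ replaced by $a+b\eps$. Summing along the rows of $\lambda$ gives
\[
G_U=(W_b-W)/\delta+\delta V_b,
\]
and \eqref{eqn:Weight} gives
\[
\delta A_U=G_U-bt^{-1/2}(e^a-e^{-a}).
\]
Write $\Theta^{(b)}$ for $\Theta_U$ in the case $\lambda=\emptyset$. Using $S^2(E+E')=S^2E+EE'+S^2E'$, we find
\[
\Theta_U-\Theta^{(b)}=WV_b+(W_b-W)V_b+S^2(\delta V_b)=W_bV_b+S^2(\delta V_b).
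\]
This is $T^+_{(\lambda,\lambda')}$ at $a+b\eps$, so the first assertion holds with $c_b=1/[\Theta^{(b)}]$.

The same formulas give
\[
\Theta^{(b)}=\frac{W_b^2-W^2}{2\delta^2}+\frac{\psi^2(W_b-W)}{2(t-t^{-1})}-\frac{bt^{-1/2}(e^{2a}-e^{-2a})}\delta.
\]
The first two numerators both equal $e^{2a}(t^{2b}-1)+e^{-2a}(t^{-2b}-1)$. Therefore
\[
\Theta^{(b)}+\Theta^{(-b)}=(e^{2a}+e^{-2a})\phi,\qquad\phi:=\frac{(t^b-t^{-b})^2}{\delta^2(1+t^{-1})}.
\]
The Laurent polynomial $\phi$ has even rank $2b^2$, so $[e^{-2a}\phi]=[e^{2a}\phi^*]$. Since
\[
\phi+\phi^*=(t^b-t^{-b})^2/\delta^2=\sum_{|j|<2|b|}(2|b|-|j|)t^j,
\]
we obtain $[\Theta^{(b)}+\Theta^{(-b)}]=l_b$.
\end{proof}

\begin{theorem}\label{thm:K}
For $r=2$, we have $Z_K^\R(\eps,a;q)=Z_K(\eps,-2\eps,a;q)$.
\end{theorem}

\begin{proof}
Introduce a variable $y$, and let $K$ be the matrix indexed by $\sX$ with entries
\[
K(u,v):=y^{b(\{u\})}q^{s(u)}\frac{w(u)}{[u+v]}.
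\]
Modulo any power of $q$, only finitely many rows of $K$ are non-zero. The determinants below are thus well defined and multiplicative. Since $|U|\equiv b(U)\bmod2$, expansion in principal minors gives $\det(1\pm K)=\sum_b(\pm y)^b\tau_b$. By the Cauchy--Binet formula,
\[
\det(1-K^2)=\sum_{|U|=|U'|}(-1)^{|U|}y^{b(U)+b(U')}q^{s(U)+s(U')}w_Uw_{U'}C(U,U')^2.
\]
The pairs contributing to the coefficient of $y^0$ are exactly those in \eqref{eqn:Frobenius}. By Proposition~\ref{prop:Cauchy}(3), this coefficient is $Z_K(\eps,-\eps,a;q)$. Hence
\[
Z_K(\eps,-\eps,a;q)=\sum_b(-1)^b\tau_b\tau_{-b}.
\]
By Lemma~\ref{lem:Shift}, this says that $Z_K^\R$ satisfies \eqref{eqn:Blowup}. Now apply Lemma~\ref{lem:NY}.
\end{proof}

Combining the theorem with Lemma~\ref{lem:Shift}, we also obtain a determinant formula for a Fourier series of the kind studied in \cite{BS}.

\begin{corollary}
$\sum_{b\in\Z}y^bq^{b^2/2}c_b\,Z_K(\eps,-2\eps,a+b\eps;q)=\det(1+K)$.
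\end{corollary}

\section{Symplectic fermions and Gaussian vectors}\label{sec:Fermions}

For the rest of the paper we take $r=2n$, $[x]=x$ and $\eps=1$. The $a_\alpha$ are complex numbers with $a_\alpha-a_\beta\notin\Z$ for $\alpha\ne\beta$. Thus
\[
\hat\sX:=\coprod_\alpha(a_\alpha+\half+\Z)=\sX\amalg(-\sX)
\]
is a subset of $\C\setminus\{0\}$. For $x\in a_\alpha+\half+\Z$, let $\sigma(x)$ be the sign of $\alpha$.

\subsection{The Fock space}
Consider the Clifford algebra with generators $\chi_x$, $x\in\hat\sX$, and relations
\[
\chi_x\chi_{x'}+\chi_{x'}\chi_x=\begin{cases}\sigma(x)x&\text{ if }x+x'=0,\\0&\text{ otherwise.}\end{cases}
\]
Put $\theta_x:=\chi_x/x$. The Fock space $\sF$ is generated by a vector $\vac$ with $\chi_{-u}\vac=0$ for $u\in\sX$. It has the basis $\theta_U:=(\prod_{u\in U}\theta_u)\vac$, indexed by the finite subsets $U\subset\sX$.

We grade $\sF$ by $s(U)$. The graded pieces have finite dimension, and we write $\hat\sF$ for their product. We let $\sF_0$ be the span of the $\theta_U$ with $U$ neutral.

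There is a symmetric bilinear form on $\sF$ with $(\vac,\vac)=1$ for which $\chi_x$ is adjoint to $\chi_{-x}$. The $\theta_U$ are orthogonal, and
\begin{equation}\label{eqn:Norm}
(\theta_U,\theta_U)=\prod_{u\in U}\sigma(u)/u.
\end{equation}

For $m\in\Z$ and an {\em even} polynomial $p$, define
\[
X_{m,p}:=\frac12\sum_{x\in\hat\sX}\sigma(x)\,p(x-\tfrac m2):\!\chi_{x-m}\chi_{-x}\!:,
\]
where the colons denote normal ordering with respect to $\vac$. This operator lowers degrees by $m$, preserves each of the numbers $|U_\alpha|-|U_{-\alpha}|$, and is adjoint to $X_{-m,p}$. Since $p$ is even, the relations give
\begin{equation}\label{eqn:Commutator}
[X_{m,p},\theta_{x+m}]=x\,p(x+\tfrac m2)\,\theta_x.
\end{equation}

\subsection{Gaussian vectors}

\begin{construction}
Let $N$ be a monic even polynomial with no root in $\bigcup_\alpha(a_\alpha+\Z)$. Recall that $R(y)=\prod_{i=1}^n(y^2-a_i^2)$. Put
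\[
\rho:=\frac NR,\qquad\gamma(x):=\frac{\prod_{N(\nu)=0}\Gamma(x-\nu+\half)}{\prod_\alpha\Gamma(x-a_\alpha+\half)},
\]
the roots $\nu$ being counted with multiplicity. Then $\rho$ is even and
\begin{equation}\label{eqn:Gamma}
\gamma(x+1)=\rho(x+\half)\gamma(x).
\end{equation}
The function $\gamma$ is holomorphic and non-zero at the points of $\sX$, and has simple zeros at the points of $-\sX$.

Choose a $1$-periodic function $\kappa\colon\hat\sX\to\C^\times$ such that $g:=\kappa\gamma$ satisfies
\begin{equation}\label{eqn:Normalization}
g(a_i+\half)\,g(-a_i+\half)=\half\Res_{a_i}\rho,\qquad i=1,\ldots,n.
\end{equation}
We define
\[
Q:=\frac12\sum_{u,v\in\sX}g(u)g(v)\frac{v-u}{v+u}\,\theta_u\theta_v,\qquad\Omega^N:=e^Q\vac\in\hat\sF.
\]
We let $\Omega^N_k$ be the component of $\Omega^N$ in the degree $k$ part of $\sF_0$.
\end{construction}

\begin{proposition}\label{prop:Pairing}
The series $\sum_kq^k(\Omega_k^{N_1},\Omega_k^{N_2})$ equals $Z^\R$ in each of the following cases:\\[2pt]
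1. $F=0$ and $N_1=N_2=1$;\\[2pt]
2. $F=2$ and $N_f(y)=y^2-\mu_f^2$ for $f=1,2$.
\end{proposition}

\begin{proof}
Let $U$ be neutral. The coefficient of $\theta_U$ in $\Omega^N$ is a Pfaffian. By Schur's identity, it equals $\prod_ug(u)\prod_{u<v}(v-u)/(v+u)$. The square of the second product is $C(U,U)\prod_u2u$. By \eqref{eqn:Norm}, the contribution of $U$ to the pairing is therefore
\[
C(U,U)\prod_{u\in U}2\sigma(u)g_1(u)g_2(u).
\]
We evaluate the product by \eqref{eqn:Gamma} and \eqref{eqn:Normalization}, using that the derivative of $R$ is odd. Comparing with \eqref{eqn:Weight}, we get
\[
C(U,U)\,w_U\prod_{f=1,2}\Big(\prod_{i=1}^nN_f(a_i)^{|U_i|}\prod_{a_\alpha+\ell+\frac12\in U}\ \prod_{j=1}^\ell N_f(a_\alpha+j)\Big).
\]
In case (2), the expression in parentheses is $(-1)^{s(U)}[e^{\mu_f}A_U]$, and the two signs cancel. Since $A_U=V$ and $s(U)=|Y|/2$, both cases follow from Proposition~\ref{prop:Cauchy}.
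\end{proof}

To compute the action of $X_{m,p}$ on $\Omega^N$, we describe the linear combinations of the $\theta_x$ that annihilate $\Omega^N$.

Let $\sR$ be the space of rational functions whose finite poles are simple and lie in $-\sX$. For $h\in\sR$, the product $\gamma h$ is holomorphic at each point of $\hat\sX$, and vanishes at all but finitely many points of $-\sX$. Thus
\[
\xi(h):=\sum_{x\in\hat\sX}\kappa(x)\,(\gamma h)(x)\,\theta_x
\]
is a well-defined operator on $\hat\sF$. Let $\sR_0\subset\sR$ consist of the $h$ that are regular at $\infty$ and satisfy $h(0)+h(\infty)=0$. By partial fractions, the functions $h_u(x):=(x-u)/(x+u)$, $u\in\sX$, form a basis of $\sR_0$.

\begin{lemma}\label{lem:Annihilator}
The common kernel in $\hat\sF$ of the $\xi(h)$, $h\in\sR_0$, is $\C\,\Omega^N$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eqn:Reflection}
\kappa(-u)\,\gamma'(-u)=-\frac{\sigma(u)}{2g(u)},\qquad u\in\sX.
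\end{equation}
As $\rho$ is even, $\gamma(x)\gamma(-x)$ is $1$-periodic. Its derivative at $u$ is $-\gamma(u)\gamma'(-u)$, so it suffices to treat $u=a_\alpha+\half$. In that case \eqref{eqn:Gamma} gives
\[
\gamma'(-u)=\gamma(-a_\alpha+\half)/\Res_{-a_\alpha}\rho.
\]
The claim now follows from \eqref{eqn:Normalization} and $\Res_{-a_\alpha}\rho=-\Res_{a_\alpha}\rho$.

The residue of $h_u$ at $-u$ is $-2u$, and
\[
[\chi_{-u},Q]=\sigma(u)g(u)\sum_{v\in\sX}g(v)h_u(v)\theta_v.
\]
Together with \eqref{eqn:Reflection}, this gives
\[
\xi(h_u)=\frac{\sigma(u)}{g(u)}\big([\chi_{-u},Q]-\chi_{-u}\big)=-\frac{\sigma(u)}{g(u)}\,e^Q\chi_{-u}e^{-Q}.
\]
The common kernel of the $\chi_{-u}$ is $\C\vac$, which proves the lemma.
\end{proof}

For $m\ge0$, we have the rational function
\[
\rho_m(y):=\frac{\gamma(y+\frac m2)}{\gamma(y-\frac m2)}=\prod_{j=0}^{m-1}\rho\big(y+j-\tfrac{m-1}2\big).
\]

\begin{lemma}\label{lem:Action}
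1. For $m\ge0$ and $h\in\sR$, the function
\[
\tilde h(x):=x\,p(x+\tfrac m2)\,\rho_m(x+\tfrac m2)\,h(x+m)
\]
lies in $\sR$, vanishes at $0$, and satisfies $[X_{m,p},\xi(h)]=\xi(\tilde h)$.\\[2pt]
2. For $m\ge1$, the coefficient of $\vac$ in $X_{m,p}\Omega^N$ is $\frac1{2m}$ times the coefficient of $y^{-2}$ in the expansion of $p(y)\rho_m(y)$ at $\infty$.
\end{lemma}

\begin{proof}
The finite poles of $\tilde h$ lie in $\hat\sX$, so $\tilde h(0)=0$. The function
\[
(\gamma\tilde h)(x)=x\,p(x+\tfrac m2)\,(\gamma h)(x+m)
\]
is holomorphic at each point of $\hat\sX$, so these poles are simple and lie in $-\sX$. The same formula and \eqref{eqn:Commutator} give the commutator. This proves (1).

In (2), only the part
\[
\frac12\sum_{u,v\in\sX,\ u+v=m}\sigma(u)\,p(u-\tfrac m2)\,\chi_{-v}\chi_{-u}
\]
of $X_{m,p}$ contributes. In this sum $\sigma(u)\sigma(v)=-1$, so
\[
\chi_{-v}\chi_{-u}Q\vac=g(u)g(v)\,\frac{u-v}m\,\vac.
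\]
Writing $y=u-\frac m2$, the required coefficient is thus $\frac1m\sum\sigma(u)g(u)g(v)\,y\,p(y)$.

The points $y$ in this sum are exactly the poles of $\rho_m$. Since $\kappa(u)=\kappa(-v)$, formula \eqref{eqn:Reflection} shows that the residue at such a point is
\[
\gamma(u)/\gamma'(-v)=2\sigma(u)g(u)g(v).
\]
The coefficient is therefore $\frac1{2m}$ times the sum of the finite residues of $y\,p(y)\rho_m(y)$, as asserted.
\end{proof}

\section{Whittaker vectors for $\mathfrak{sp}_{2n}$}\label{sec:Whittaker}

The fields
\[
\chi^\alpha(z):=\sum_{x\in a_\alpha+\frac12+\Z}\chi_xz^{x-1}
\]
make $\sF$ a twisted module for the vertex superalgebra of $n$ pairs of symplectic fermions (see \cite{Kausch}). The twist lies in a maximal torus of the automorphism group $\Sp(2n)$. The invariant subalgebra $\sW$ for $\Sp(2n)$ therefore acts without twist, and it preserves $\sF_0$. It contains the fields
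\[
J^{2k}:=\frac12\sum_{i=1}^n\big(:\!(\partial^{2k-2}\chi^i)\chi^{-i}\!:+:\!\chi^i\,\partial^{2k-2}\chi^{-i}\!:\big),\qquad k\ge1.
\]
By \cite{CL} and \cite[\S5]{KL}, $\sW$ is freely generated by $J^2,\ldots,J^{2n}$, and is isomorphic to the principal $\sW$-algebra of $\mathfrak{sp}_{2n}$ at level $-n-\half$. The field $J^2$ is the Virasoro field, with central charge $-2n$.

Write $J^{2k}(z)=\sum_mJ^{2k}_mz^{-m-2k}$. Expanding the definition, we find that $J_m^{2k}=X_{m,p}$, up to an additive scalar if $m=0$, where $p$ is the even part of
\[
\prod_{j=1}^{2k-2}(y-\tfrac m2-j).
\]
In particular, $p$ is monic of degree $2k-2$. For $L_m:=J^2_m$, the scalar is determined by $[L_1,L_{-1}]=2L_0$:
\begin{equation}\label{eqn:Virasoro}
L_m=X_{m,1}\ \ (m\ne0),\qquad L_0=X_{0,1}+\sum_{i=1}^n\Delta(a_i),\qquad\Delta(a):=\frac{4a^2-1}8.
\end{equation}

\begin{lemma}\label{lem:Verma}
$\sF_0$ is an irreducible Verma module for $\sW$, with highest weight vector $\vac$.
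\end{lemma}

\begin{proof}
A submodule is stable under every $X_{0,p}$, and $X_{0,p}$ acts on $\theta_U$ by $\sum_{u\in U}u\,p(u)$. As $\sX$ and $-\sX$ are disjoint, the odd power sums of $U$ determine $U$. Each submodule is therefore spanned by basis vectors.

Let $U$ be neutral and non-empty. Either some $u\in U$ has $u-1\in\sX\setminus U$, or $U$ contains a pair $\pm a_i+\half$. In both cases $L_1\theta_U\ne0$. By induction on the degree, every non-zero submodule contains $\vac$. The orthogonal complement of such a submodule is a submodule not containing $\vac$, so it is zero. Thus $\sF_0$ is irreducible.

It follows that $\sF_0$ is a quotient of a Verma module, whose graded dimension is $\prod_{j\ge1}(1-q^j)^{-n}$. Neutral sets correspond to $n$-tuples of partitions, so $\sF_0$ has the same graded dimension.
\end{proof}

Our bilinear form is the Shapovalov form of this module. Indeed, $\chi_x\mapsto\chi_{-x}$ differs from the usual adjoint of the fermion modes by an element of $\Sp(2n)$, which acts trivially on $\sW$.

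\begin{theorem}\label{thm:Whittaker}
There is a unique vector $\Omega=\sum_{k\ge0}\Omega_k$ in the completion of $\sF_0$ such that $\Omega_0=\vac$ and, for $1\le j\le n$ and $m\ge1$,
\[
J^{2j}_m\Omega=\begin{cases}\half\Omega&\text{ if }j=n\text{ and }m=1,\\0&\text{ otherwise.}\end{cases}
\]
The real partition function of rank $2n$ without flavors is $\sum_kq^k(\Omega_k,\Omega_k)$.
\end{theorem}

\begin{proof}
The lowest non-zero component of a difference of two solutions would be a singular vector of positive degree. Lemma~\ref{lem:Verma} excludes this, which proves uniqueness.

For existence, take $N=1$, so that $\rho_m(y)\sim y^{-2nm}$ at $\infty$. Let $m\ge1$ and let $p$ be even of degree at most $2n-2$. For $h\in\sR_0$, the function $\tilde h$ of Lemma~\ref{lem:Action} vanishes at both $0$ and $\infty$, so it lies in $\sR_0$. Hence
\[
\xi(h)X_{m,p}\Omega^N=X_{m,p}\xi(h)\Omega^N-\xi(\tilde h)\Omega^N=0.
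\]
By Lemma~\ref{lem:Annihilator}, $X_{m,p}\Omega^N$ is a scalar multiple of $\Omega^N$. By Lemma~\ref{lem:Action}(2), the scalar is zero for $m\ge2$, and is half the coefficient of $y^{2n-2}$ in $p$ for $m=1$.

The operators $X_{m,p}$ commute with the projection to $\sF_0$, so we may take $\Omega_k=\Omega_k^N$. The last assertion is Proposition~\ref{prop:Pairing}(1).
\end{proof}

\section{Rank two with flavors}\label{sec:Flavors}

We recall the four-point Virasoro block with internal weight $\Delta$ and external weights $\Delta_1,0,0,\Delta_2$ at the points $0,q,1,\infty$. Suppose that the Verma module of highest weight $\Delta$ is irreducible. For $f=1,2$, its completion contains a unique vector $v^f=\sum_kv^f_k$ such that $v_0^f$ is the highest weight vector and
\begin{equation}\label{eqn:Chain}
L_mv^f=(L_0-\Delta_f)v^f,\qquad m\ge1.
\end{equation}
The block is the series $\sum_kq^k(v_k^1,v_k^2)$.

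\begin{theorem}[Alba--Fateev--Litvinov--Tarnopolskiy \cite{AFLT}]\label{thm:AFLT}
For $r=2$ and $F=2$, the function $Z(\eps_1,\eps_2,a,\mu_1,\mu_2;q)$ is this block, with
\[
c=1+6\frac{(\eps_1+\eps_2)^2}{\eps_1\eps_2},\quad\Delta=\frac{(\eps_1+\eps_2)^2-4a^2}{4\eps_1\eps_2},\quad\Delta_f=\frac{(\eps_1+\eps_2)^2-4\mu_f^2}{4\eps_1\eps_2}.
\]
\end{theorem}

In the notation of \cite[\S1 and Proposition 2.1]{AFLT}, this is the four-point case with $\alpha_2=0$ and $\alpha_3=Q$. Their prefactor $(1-q)^{2\alpha_2(Q-\alpha_3)}$ is then $1$. The statement is an identity of rational functions in each degree. For general $a$, both sides are regular at $(\eps_1,\eps_2)=(1,-2)$, by \eqref{eqn:ArmLeg} and Lemma~\ref{lem:Verma}. At that point $c=-2$, $\Delta=\Delta(a)$ and $\Delta_f=\Delta(\mu_f)$, in the notation of \eqref{eqn:Virasoro}.

\begin{proposition}\label{prop:Chain}
Let $n=1$ and $N(y)=y^2-\mu^2$, with $\mu\pm a\notin\Z$. Then
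\[
L_m\Omega^N=(L_0-\Delta(\mu))\,\Omega^N\qquad\text{for all }m\ge1.
\]
\end{proposition}

\begin{proof}
Here $\rho(y)=(y^2-\mu^2)/(y^2-a^2)$, so
\[
\rho_m(y)=1+m(a^2-\mu^2)y^{-2}+O(y^{-3}).
\]
Take $h\in\sR_0$. By Lemma~\ref{lem:Action}(1), the commutator of $X_{m,1}-X_{0,1}$ with $\xi(h)$ is $\xi(h_1)$, where
\[
h_1(x)=x\big(\rho_m(x+\tfrac m2)h(x+m)-h(x)\big).
\]
Both $\rho_m(x+\frac m2)-1$ and $h(x+m)-h(x)$ are $O(x^{-2})$. Thus $h_1$ vanishes at $\infty$ as well as at $0$, and lies in $\sR_0$.

By Lemma~\ref{lem:Annihilator}, $\Omega^N$ is then an eigenvector of $X_{m,1}-X_{0,1}$. The coefficient of $\vac$ in $X_{0,1}\Omega^N$ is zero, so Lemma~\ref{lem:Action}(2) shows that the eigenvalue is
\[
\half(a^2-\mu^2)=\Delta(a)-\Delta(\mu).
\]
The result now follows from \eqref{eqn:Virasoro}.
\end{proof}

\begin{theorem}[The Krefl--Walcher identity]\label{thm:KW}
For $r=2$ and $F=0,1,2$, we have
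\[
Z^\R(\eps,a,\mu;q)=Z(\eps,-2\eps,a,\mu;q)
\]
in $\mathbb Q(\eps,a,\mu_1,\ldots,\mu_F)[[q]]$.
\end{theorem}

\begin{proof}
First take $F=2$. The coefficients on both sides are homogeneous rational functions of degree zero, so we may assume that $\eps=1$ and that $a,\mu_1,\mu_2$ are general complex numbers.

By Lemma~\ref{lem:Verma}, $\sF_0$ is the irreducible Virasoro Verma module with $c=-2$ and highest weight $\Delta(a)$. Put $N_f(y)=y^2-\mu_f^2$ for $f=1,2$. By Proposition~\ref{prop:Chain}, the vector $\sum_k\Omega_k^{N_f}$ satisfies \eqref{eqn:Chain} with $\Delta_f=\Delta(\mu_f)$, and so equals $v^f$. Proposition~\ref{prop:Pairing}(2) and Theorem~\ref{thm:AFLT} now give
\[
Z^\R(1,a,\mu;q)=\sum_kq^k(v_k^1,v_k^2)=Z(1,-2,a,\mu;q).
\]

For $F\ge1$, the coefficient of $q^k$ in either $Z^\R$ or $Z$ is a polynomial in $\mu_F$. By Definition~\ref{def:Z}, its coefficient of $\mu_F^{2k}$ is the coefficient of $q^k$ in the same function with $F$ replaced by $F-1$. Taking these coefficients proves the identity for $F=1$, and then for $F=0$.
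\end{proof}

\end{document}
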